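\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,array}

\newcommand{\Oc}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\title[Stability on all normal complete intersections]{Stability of the cotangent bundle of a compact Hermitian symmetric space on all normal complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

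\begin{document}

\begin{abstract}
Let $Y$ be an irreducible Hermitian symmetric space of compact type. Biswas, Chaput and Mourougane showed that $\Omega_Y$ stays stable on most subvarieties $X$ with a short split resolution, provided that $\Pic(Y)\to\Pic(X)$ is onto. We remove this proviso for complete intersections. The bundle $\Omega_{Y|X}$ is stable for every normal complete intersection of positive dimension, curves and surfaces included, except for the plane conic and for linearly degenerate subvarieties of projective spaces and quadrics. For arbitrary short split resolutions the proviso cannot be removed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stability, semi-stability and polystability are understood here in the sense of slopes, and the ground field is $\C$ unless stated otherwise. Irreducible homogeneous bundles on rational homogeneous spaces are stable \cite{Ra,Um}. By the restriction theorems of Mehta--Ramanathan \cite{MR} and Langer \cite{La}, they remain stable on general complete intersections of large degree. Much less is known when the degrees are small or the complete intersection is special. We answer two questions:
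\begin{itemize}
\item On exactly which normal complete intersections does the cotangent bundle of a compact Hermitian symmetric space remain stable?
\item Is the hypothesis on the Picard group in the restriction theorem of \cite{BCM} needed?
\end{itemize}

Let $Y$ be an irreducible Hermitian symmetric space of compact type, of dimension $n\ge2$, polarized by the ample generator $\Oc(1)$ of $\Pic(Y)$. Thus $Y$ is a Grassmannian (possibly a projective space), a quadric of dimension at least $3$, a Lagrangian or spinor Grassmannian, the Cayley plane or the Freudenthal variety. A \emph{complete intersection} is the zero scheme, of codimension $c$, of $c$ sections of line bundles $\Oc(d_i)$ with $d_i\geq1$.

The main theorem of Biswas, Chaput and Mourougane \cite[Theorem A]{BCM} concerns a locally factorial subvariety $X\subset Y$ of positive dimension with a \emph{short split resolution}, that is, a resolution of $\Oc_X$ of length less than $n$ by sums of line bundles. It says that $\Omega_{Y|X}$ is stable if $\Pic(Y)\to\Pic(X)$ is surjective, linear equations being excluded when $Y$ is a projective space or a quadric. Surjectivity holds for smooth complete intersections of dimension at least $3$. It fails for many surfaces and for all curves of positive genus. Without it, the same paper obtains stability on smooth divisors and semi-stability on \emph{general} complete intersections.

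Later results on the tangent bundle of a complete intersection \cite{Liu}, and on syzygy bundles in dimension at least $2$ \cite{JR,Sa}, again rest on Picard number one. Homogeneous bundles on $\PP^n$ restricted to quadrics are studied in \cite{MT}, and a few curves in $\PP^n$ are covered by \cite{PR,EL}. For complete intersections we show that no hypothesis on the Picard group, no factoriality and no genericity is required.

\begin{theoA}
Let $X\subset Y$ be a normal complete intersection of positive dimension. Then $\Omega_{Y|X}$ is stable, with exactly the following exceptions.
\begin{itemize}
\item $Y=\PP^n$ and $X$ has a linear equation. Then $\Omega_{Y|X}$ is not semi-stable.
\item $Y$ is a quadric and $X$ has a linear equation, or $X$ is a conic in $Y=\PP^2$. Then $\Omega_{Y|X}$ is semi-stable but not stable.
\end{itemize}
\end{theoA}

The proof applies to all irreducible homogeneous bundles at once.

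\begin{theoB}
Let $X\subset Y$ be a normal complete intersection of positive dimension, with no linear equation if $Y$ is a projective space or a quadric. Then every irreducible homogeneous bundle on $Y$ restricts to a polystable bundle on $X$.
\end{theoB}

One would like to drop the hypothesis on the Picard group for all short split resolutions. This is impossible, so the theorem of \cite{BCM} remains the reference beyond complete intersections.

\begin{theoC}
There is a smooth linearly non-degenerate surface $X\subset\PP^{13}$ with a short split resolution such that $\Omega_{\PP^{13}|X}$ is not semi-stable.
\end{theoC}

Theorems A and B reduce to the case of a smooth curve $C$ (Section~\ref{sec:vanishing}), for which we use two different arguments.

On Grassmannians and on the Cayley plane (Section~\ref{sec:pure}), matrix factorizations \cite{BH,HUB} give a bundle on $C$ with a pure resolution. Its tensor product with a suitable homogeneous bundle has no cohomology, and this gives semi-stability by the easy half of Faltings' criterion \cite{Fa}. Pairing pure resolutions with such homogeneous bundles is an idea of Eisenbud and Schreyer \cite{ES}, and the bundles are twists of known Ulrich bundles \cite{ESW,CM,LP}. A Cartan product then turns semi-stability into stability.

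Such Ulrich bundles are missing on the Lagrangian and spinor Grassmannians and on the Freudenthal variety \cite{Fo,LP}. In those cases, and on quadrics (Section~\ref{sec:surface}), we place $C$ on the generic complete intersection surface containing it. This surface has cyclic Picard group over its field of definition, a form of the device by which Lazarsfeld bounds the gonality of complete intersections \cite[Exercise 4.12]{Laz}; see also \cite{HLU}. We then apply Bogomolov's inequality to an elementary modification, as in the restriction theorems of Bogomolov, Langer and Feyzbakhsh \cite{HL,La,Fe}. To reach linear sections we have to examine the whole Harder--Narasimhan polygon. As in \cite{BCM}, subsheaves are bounded through a Koszul complex and Bott's theorem.

\section{Vanishing theorems}\label{sec:vanishing}

\subsection{Bott numbers}\label{sub:bott}
Write $Y=\bG/\mathbf P$ with $\bG$ simple and simply connected. Let $\bL$ be a Levi factor of $\mathbf P$, $\omega$ the weight of $\Oc(1)$, and $\rho$ the half-sum of the positive roots. We follow Bourbaki's numbering. An $\bL$-dominant weight $\lambda$ defines an irreducible homogeneous bundle $E_\lambda$, which is globally generated if $\lambda$ is $\bG$-dominant.

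The \emph{Bott numbers} $x_1\le\dots\le x_n$ of $E_\lambda$ are the quotients $(\lambda+\rho,\alpha)/(\omega,\alpha)$ for the $n$ roots $\alpha$ with $(\omega,\alpha)>0$. By Bott's theorem \cite{Bo}, $E_\lambda(-t)$ has no cohomology if the integer $t$ is a Bott number. Otherwise its cohomology lies in degree $\#\{i: x_i<t\}$. In the usual coordinates the Bott numbers are as follows.
\begin{itemize}
\item On the Grassmannian of rank $a$ quotients of $\C^{a+b}$, with $\lambda=(\lambda';\lambda'')$, they are the $1+u_i+v_j$, where $u=\lambda'+(a-1,\dots,0)$ and $v=(0,\dots,b-1)-\lambda''$.
\item On the Lagrangian Grassmannian of $\C^{2m}$ ($m\ge3$), they are the $(u_i+u_j)/2$ with $i\le j$, where $u=\lambda+(m,\dots,1)$.
\item On the spinor Grassmannian of $\C^{2m}$ ($m\ge5$), they are the $u_i+u_j$ with $i<j$, where $u=\lambda+(m-1,\dots,0)$.
\item On the Cayley plane $E_6/P_1$, they are the $6+\mu+\frac12(\pm u_1\pm\dots\pm u_5)$, with the number of minus signs of fixed parity. Here $\mu$ is the slope of $E_\lambda$ and $u=\lambda_{|D_5}+(4,3,2,1,0)$.
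\item On the Freudenthal variety $E_7/P_7$, they are the $\operatorname{ht}(\alpha)+(\lambda,\alpha)$.
\end{itemize}
We put $\beta(E_\lambda)=\max_i(\lceil x_i\rceil-i)$. For a direct sum, $\beta$ is the maximum over the summands.

\begin{lemma}\label{lem:koszul}
Let $Z\subset Y$ be a complete intersection of positive dimension and of degrees $d_i$, possibly defined over an extension of $\C$. Put $d_J=\sum_{i\in J}d_i$. Then
\[h^0(Z,E_\lambda(-e))\le\sum_Jh^{|J|}(Y,E_\lambda(-e-d_J)).\]
In particular, $H^0(Z,E_\lambda(-e))=0$ for $e>\beta(E_\lambda)$.
\end{lemma}

\begin{proof}
The inequality comes from the Koszul resolution. If the term of $J$ is non-zero and $q=|J|<n$, then $e+q\le e+d_J<x_{q+1}$.
\end{proof}

\subsection{Endomorphisms}

\begin{proposition}\label{prop:simple}
Assume that $Y$ is neither a projective space nor a quadric, and let $C\subset Y$ be a smooth complete intersection curve. If $\Omega_{Y|C}$ is polystable, it is stable.
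\end{proposition}

\begin{proof}
It suffices to show that the non-trivial summands of $\End\Omega_Y$ have no section on $C$. Their weights are listed below, $\theta'$ and $\theta''$ being the highest roots of the two simple factors of $\bL$.
\[
\begin{array}{l|l|c}
Y&\text{weights}&M\\\hline
\text{Grassmannian}&\theta',\ \ \theta'',\ \ \theta'+\theta''&a+b-1\\
\text{Lagrangian}&(1,0,\dots,0,-1),\ \ (2,0,\dots,0,-2)&m+1\\
\text{spinor}&(1,0,\dots,0,-1),\ \ (1,1,0,\dots,0,-1,-1)&2m-3\\
E_6/P_1&(1,1,0,0,0),\ \ (1,1,1,1,0),\ \text{ with }\mu=0&11\\
E_7/P_7&\omega_2-\omega_7,\ \ \omega_1+\omega_6-2\omega_7&17
\end{array}
\]
Substitute them in the formulas of Section~\ref{sub:bott}. The integers $\lceil x_i\rceil$ include a non-positive one and all of $1,\dots,M$. At most one of them exceeds $M$, and that one is less than $n$. Hence $\lceil x_i\rceil\le i-1$ for all $i$, that is, $\beta<0$.

There are four departures from this pattern. For $\theta'+\theta''$ and $\{a,b\}=\{2,4\}$, $\{3,3\}$, $\{2,3\}$, the Bott numbers are respectively
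\[(-1,1,2,2,4,4,5,7),\qquad(-1,1,1,3,3,3,5,5,7),\qquad(-1,1,2,3,4,6).\]
For the Lagrangian weight $(2,0,-2)$ they are $(-1,\frac12,2,2,\frac72,5)$. So $\beta<0$ still holds, except for $\{a,b\}=\{2,3\}$. In that case a non-zero term in Lemma~\ref{lem:koszul} requires $d_J=|J|=5$. Then $C$ is a linear section, and $\Omega_{Y|C}$ has coprime rank $6$ and degree $-25$.
\end{proof}

\subsection{Reduction to curves}
From now on $C\subset Y$ is a smooth curve of degree $d$, cut out by equations $f_1,\dots,f_{n-1}$ of degrees
\[k=d_1\le d_2\le\dots\le d_{n-1}.\]
The irreducible homogeneous bundles are associated with one principal $\bL$-bundle on $Y$. A reduction of it over $C$ to a maximal parabolic subgroup of $\bL$ filters every $E_{\lambda|C}$. The differences $\mu(F)-\mu(E_{\lambda|C})$, for all $\lambda$ and all proper non-zero steps $F$, are positive multiples of a single number. We call the reduction \emph{destabilizing} if this number is non-negative. The principal bundle is \emph{stable} on $C$ if no reduction is destabilizing. In that case every $E_{\lambda|C}$ is polystable \cite{RR,RS}.

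\begin{theorem}\label{th:curves}
\begin{enumerate}
\item If $Y$ is not a quadric, the principal $\bL$-bundle is stable on $C$, provided that $k\ge2$ when $Y=\PP^n$ and that $C$ is not a conic in $Y=\PP^2$.
\item If $Y$ is a quadric, $\Omega_{Y|C}$ is semi-stable. It is stable if $k\ge2$.
\end{enumerate}
\end{theorem}

This is proved in Sections~\ref{sec:pure} and~\ref{sec:surface}.

\begin{proof}[Proof of Theorems A and B]
The differential of a linear equation of $X$ gives a subsheaf $\Oc_X(-1)\subset\Omega_{Y|X}$. It contradicts semi-stability if $Y=\PP^n$, and stability if $Y$ is a quadric. On a conic, $\Omega_{\PP^2}$ restricts to $\Oc_{\PP^1}(-3)^{\oplus2}$, which settles both theorems for it.

For the other curves, Theorem A follows from Theorem~\ref{th:curves} and Proposition~\ref{prop:simple}. On $\PP^n$ it is immediate, since $\Omega_Y$ is associated with the standard representation of $\bL$ up to duality and twist. Theorem B also follows, because the stability of $\Omega_{Y|C}$ implies that of the principal bundle.

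Let $\dim X\ge2$, and cut $X$ by general hypersurfaces of large degree down to a smooth curve $C$. A destabilizing subsheaf on $X$ would restrict to one on $C$, so Theorem A follows. As $X$ is Cohen--Macaulay, we may also assume that $\End(E_{\lambda|X})\to\End(E_{\lambda|C})$ is bijective. A decomposition of $E_{\lambda|C}$ into stable bundles then lifts to $X$. By the openness of stability, the summands are stable on general curves, hence on $X$.
\end{proof}

\section{Restrictions through a pure split resolution}\label{sec:pure}

\subsection{Pure split resolution}

\begin{lemma}\label{lem:pure}
For $1\le e\le k$, there is a non-zero globally generated vector bundle $\M$ on $C$ with a resolution on $Y$ of the form
\[0\to\Oc(-(n-1)e)^{\oplus b_{n-1}}\to\dots\to\Oc(-e)^{\oplus b_1}\to\Oc^{\oplus b_0}\to\M\to0.\]
\end{lemma}

\begin{proof}
Lift $f_i$ to a homogeneous polynomial. By \cite{BH,HUB} there are square matrices of linear forms such that $f_i\cdot\mathrm{Id}=A_1\cdots A_{d_i}$. The product $A_1\cdots A_e$ defines a map $\varphi_i:\Oc(-e)^{\oplus r_i}\to\Oc^{\oplus r_i}$. Its cokernel is killed by $f_i$ and is supported on an ample divisor.

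The tensor product of these $n-1$ two-term complexes is exact outside $C$, which has codimension $n-1$. By the acyclicity lemma it resolves $\M=\bigotimes_i\operatorname{coker}\varphi_i$. This $\Oc_C$-module is non-zero because $n-1$ ample divisors meet. It has no torsion because its projective dimension is at most $n-1$.
\end{proof}

\subsection{General argument}

\begin{theorem}\label{th:acyclic}
Assume that the Bott numbers of $E_\lambda$ are $0,e,\dots,(n-1)e$, where $e$ is an integer with $1\le e\le k$. Then $E_{\lambda|C}$ is semi-stable.

Let moreover $\theta$ be the highest root of a simple factor $\bL_1$ of $\bL$, and assume that $\lambda-\theta$ is $\bG$-dominant. Then no reduction over $C$ to a maximal parabolic subgroup coming from $\bL_1$ is destabilizing.
\end{theorem}

\begin{proof}
By Bott's theorem and Lemma~\ref{lem:pure}, $E_\lambda\otimes\M$ has no cohomology. For a subbundle $F\subset E_{\lambda|C}$ we get $H^0(F\otimes\M)=0$, so $\chi(F\otimes\M)\le0=\chi(E_\lambda\otimes\M)$. By Riemann--Roch, $\mu(F)\le\mu(E_{\lambda|C})$. In case of equality, $F\otimes\M$ has no cohomology.

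Suppose that a reduction is destabilizing. Equality then holds for all steps of the induced filtration, so $\gr(E_{\lambda|C})\otimes\M$ has no cohomology. Let $h\in\operatorname{Lie}\bL_1$ be the grading element of the parabolic subgroup and $\bL'\subset\bL$ its centralizer. Denote by $W_\nu$ the $\bL$-module of the bundle $E_\nu$, so that $h\in W_\theta$. The Cartan product with $h$ is an $\bL'$-linear map $W_{\lambda-\theta}\to W_\lambda$. It is injective, since it is the multiplication by a non-zero section of a line bundle on the flag variety of $\bL$.

Hence $\gr(E_{\lambda-\theta|C})$ is a direct summand of $\gr(E_{\lambda|C})$, and $E_{\lambda-\theta}\otimes\M$ has no cohomology. This is absurd, as that bundle is non-zero and globally generated.
\end{proof}

\subsection{The case of Grassmannians (type $A$)}
By symmetry it suffices to treat the factor $\mathrm{SL}_a$, with $a\ge2$. Put $e=1$ if $b\ge2$, and $e=k\geq 2$ if $b=1$. Take
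\[\lambda'=(eb-1)(a-1,\dots,1,0)-(1,\dots,1),\qquad\lambda''=0.\]
The Bott numbers are the $ebi+j$ with $0\le i<a$ and $0\le j<b$, that is, $0,e,\dots,(n-1)e$. Here $\theta=(1,0,\dots,0,-1;0)$. Since $eb\ge2$, the weight $\lambda-\theta$ is $\bG$-dominant unless $a=eb=2$. This exception is the plane conic or the four-dimensional quadric. So Theorem~\ref{th:acyclic} proves Theorem~\ref{th:curves}(1) in this case.

\subsection{The case of the Cayley plane (type $E_6$)}
Take $\lambda=\omega_5+3\omega_6-\omega_1$. Then $\mu=\frac32$ and $u=(8,4,2,1,0)$, so the Bott numbers are $0,1,\dots,15$. As $\theta=\omega_5-\omega_1$, the weight $\lambda-\theta=3\omega_6$ is dominant, and Theorem~\ref{th:acyclic} applies with $e=1$.

\subsection{Semi-stability on quadrics}
A suitable twist of each spinor bundle has Bott numbers $0,1,\dots,n-1$. So the spinor bundles are semi-stable on $C$. Up to a twist, $\Omega_Y$ is a direct summand of the tensor product of two of them. Hence $\Omega_{Y|C}$ is semi-stable.

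\section{Restrictions from a surface with small Picard group}\label{sec:surface}

\subsection{The generic surface through $C$}
Let $B=\bigoplus_{i\ge2}H^0(Y,\Oc(d_i-k))$, seen as an affine space, and let $K=\C(B)$. Define $\mathcal S\subset Y\times B$ by the equations $f_i+b_if_1=0$ for $i\ge2$, and let $S$ be the generic fibre of $\mathcal S\to B$. It is a complete intersection surface over $K$, on which $f_1$ cuts out the curve $C$. We write $H$ for the class of $\Oc(1)$, so that $d=kH^2$.

\begin{lemma}
The surface $S$ is smooth and $\Pic(S)=\Z H$.
\end{lemma}

\begin{proof}
The scheme $\mathcal S$ is smooth along $C\times B$, because the $df_i$ are independent along $C$. The complement of $C\times B$ is an affine bundle over $Y\setminus\{f_1=0\}$, so it is smooth and its Picard group is generated by $H$. The divisor $C\times B$ is irreducible of class $kH$. Thus $H$ generates $\Pic(\mathcal S)$, which surjects onto $\Pic(S)$.
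\end{proof}

All sheaves on $S$ are defined over $K$. For such a sheaf $G$ we write
\[c_1(G)=c(G)H,\qquad z(G)=2\operatorname{ch}_2(G)/H^2.\]
We call $c(G)$ the degree of $G$, and compute slopes with it. If $E$ is a sum of irreducible homogeneous bundles and $G\subset E_{|S}$ has rank $s$, Lemma~\ref{lem:koszul} gives
\begin{equation}\label{eq:beta}
c(G)\le\beta(\Lambda^sE).
\end{equation}

Let $I$ be the span of the linear equations of $S$. Their differentials make $I\otimes\Oc_S$ a subbundle of $\Omega_Y(1)_{|S}$.

\begin{lemma}\label{lem:conormal}
Assume that $H^p(Y,\Omega^p_Y)\simeq\C$ is the only non-zero group $H^q(Y,\Omega_Y^p(l))$ with $q<n$ and $l+q\le p$. Then $H^0(S,\Omega_Y^p(p))=\Lambda^pI$. In particular, its non-zero elements vanish nowhere.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:koszul}, only the sets $J$ consisting of $p$ linear equations contribute.
\end{proof}

\begin{lemma}\label{lem:bezout}
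Let $Z\subset Y_K$ be an equidimensional Cohen--Macaulay subscheme not containing $C$. Then $C\cap Z$ has length at most $d\cdot\deg Z/\deg Y$.
\end{lemma}

\begin{proof}
Cut $Z$ successively by general elements of the ideal of $C$, of degrees $d_{n-1},d_{n-2},\dots$. Since $C\cap Z$ is finite, the dimension drops at each step. We reach a finite scheme that contains $C\cap Z$ and has length at most $d_1\cdots d_{n-1}\deg Z$.
\end{proof}

\subsection{Variation on the arguments of Bogomolov and Langer}
Let $E$ be a vector bundle on $S$ of rank $r$ and slope $\mu$. Let $F\subset E_{|C}$ be a subbundle of rank $\sigma>0$, with quotient $Q$ of rank $\tau>0$. We say that $F$ is \emph{destabilizing} if $\deg F\ge\sigma\mu d$. The kernel $E'$ of $E\to Q$ is locally free of degree $c(E)-k\tau$, and
\begin{equation}\label{eq:z}
z(E')=z(E)+\tau k^2-\frac{2\deg Q}{H^2}.
\end{equation}
In particular, $z(E')\ge z(E)+\tau k^2-2\tau k\mu$ if $F$ is destabilizing.

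A \emph{vertex} is a point $(s,c(G'))$, where $G'$ is a step of rank $0<s<r$ of the Harder--Narasimhan filtration of $E'$. Let $G$ be the saturation of $G'$ in $E$, and let $i$ be the dimension of the intersection of $G$ and $F$ at the generic point of $C$. Then
\begin{equation}\label{eq:vertex}
c(G')=c(G)-k(s-i)\le c(G)-k\max(0,s-\sigma).
\end{equation}
We denote by $[(s_1,y_1),\dots,(s_j,y_j)]$ the piecewise linear function whose graph joins $(0,0)$, the listed points, and $(r,c(E'))$.

\begin{proposition}\label{prop:polygon}
\begin{enumerate}
\item If such a function $h$ passes through or above every vertex, then $z(E')\le\int_0^rh'^2$.
\item If there is no vertex and $r$ does not divide $c(E')$, then $z(E')<c(E')^2/r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Semi-stability is preserved by the extension $\overline K/K$, and $\overline K\simeq\C$. So Bogomolov's inequality \cite[Theorem 3.4.1]{HL} gives $z(G)\le c(G)^2/\operatorname{rk}G$ for every semi-stable $G$. Hence $z(E')\le\int P'^2$, where $P$ is the Harder--Narasimhan polygon, with slopes $\mu_1>\mu_2>\cdots$ and vertices at $s_1<s_2<\cdots$. Now
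\[\int h'^2-\int P'^2\ge2\int P'(h'-P')=2\sum_j(\mu_j-\mu_{j+1})\bigl(h(s_j)-P(s_j)\bigr)\ge0.\]

Suppose that equality holds in (2). By the Hodge index theorem, the Jordan--H\"older factors of $E'_{\overline K}$ have zero discriminant and $c_1/\mathrm{rk}\equiv c(E')H/r$. So they are projectively flat bundles \cite{Do}. By the Lefschetz theorem, $S_{\overline K}$ is simply connected and $H$ is a primitive class. The factors are therefore line bundles, and $r$ divides $c(E')$.
\end{proof}

\begin{corollary}\label{cor:tent}
Assume that $F$ is destabilizing and that, for some real number $t$, every subsheaf $G\subset E$ of rank $0<s<r$ satisfies
$c(G)\le\mu s-t\min\bigl(\frac s\sigma,\frac{r-s}\tau\bigr)$. Then
\[2kt-\frac{rt^2}{\sigma\tau}\le r\mu^2-z(E).\]
\end{corollary}

\begin{proof}
By \eqref{eq:vertex} we may take $h=[(\sigma,\mu\sigma-t)]$. Compare $\int h'^2$ with \eqref{eq:z}.
\end{proof}

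In each remaining case we assume that $F$ is destabilizing and derive a contradiction. We omit the restriction to $S$ from the notation.

\subsection{The case of quadrics (type $B$ or $D$)}
Let $k\ge2$ and $E=\Omega_Y(1)$, so that $r=n$, $\mu=0$ and $z(E)=-2$. By \cite[Theorem 4.1]{Sn}, if $H^q(Y,\Omega_Y^p(l))\ne0$ with $0<p<n$ and $q<n$, then either $q=0$ and $l>p$, or $q>0$ and $l+q=p$. Since $d_J\ge2|J|$, Lemma~\ref{lem:koszul} shows that subsheaves of $E$ of rank $0<p<n$ have negative degree. Corollary~\ref{cor:tent} with $t=1$ gives $2k-2\le n/(\sigma\tau)\le\frac32$, which is false. This completes the proof of Theorem~\ref{th:curves}(2).

\subsection{The case of Lagrangian Grassmannians (type $C$)}
Let $E$ be the dual of the tautological bundle. It has rank $m\geq3$, degree $1$ and $z(E)=0$. The principal bundle is stable on $C$ if and only if $E_{|C}$ is. For $0<s<m$, the Bott numbers of $\Lambda^sE$ lie between $1$ and $m+1$ and include all integers in that range, so $\beta(\Lambda^sE)=0$. Corollary~\ref{cor:tent} with $t=\sigma/m$ gives $\sigma(2k-1/\tau)\le1$. This forces $\sigma=\tau=1$, which contradicts $m\ge3$.

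\subsection{The case of spinor Grassmannians (type $D$)}
Again it suffices to consider the dual $E$ of the tautological bundle. It has rank $m\ge5$, degree $2$ and $z(E)=0$. For $\Lambda^sE$ we have $u=\{0,\dots,m\}\setminus\{m-s\}$, which gives
\[\beta(\Lambda^sE)=0\ \text{ for }s\le m-3,\qquad\beta(\Lambda^sE)=1\ \text{ for }s=m-2,\ m-1.\]
The bundles $E$ and $\Lambda^{m-1}E(-1)=E^*(1)$ have no intermediate cohomology, so their sections on $S$ come from $Y_K$. For $E$ the restriction map is also injective. Lemma~\ref{lem:conormal} applies to $\Lambda^{m-2}E(-1)=\Omega_Y(1)$. Hence a saturated subsheaf of $E$ of rank $m-2$ and degree $1$ is a subbundle, and it can exist only if $k=1$.

\begin{lemma}\label{lem:five}
Let $m=5$, so that $\deg Y=12$.
\begin{enumerate}
\item A subbundle $G\subset E$ on $S$ of rank $3$ and degree $1$ has $z(E/G)=-z(G)=\frac16$.
\item The zero scheme in $Y_K$ of a non-zero section of $E^*(1)$ is equidimensional and Cohen--Macaulay, of degree at most $5$.
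\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line bundle $\det G$ is spanned by the differential of a spinor $\nu\in I$, so the skew form $d\nu$ has rank $2$ along $S$. The square $d\nu\wedge d\nu$ is the restriction to $S$ of the section of $E$ given by the image of $\nu$ under the quadratic map from spinors to vectors. This image is therefore zero, and $\nu$ is pure.

So $S$ lies in the smooth locus of a Schubert divisor $\{W:\dim W\cap W_0\ge2\}$, and $(E/G)^*$ has fibres $W\cap W_0$. A general linear form on $W_0$, with kernel $W_1$, gives a section of $E/G$. It vanishes on the Schubert variety $\{W:\dim W\cap W_1\ge2\}$, which has codimension $3$ and degree $5$. Hence $c_2(E/G)=\frac5{12}H^2$.

(2) The sections are spinors, and the non-zero spinors form two orbits. A pure spinor vanishes on a cone over the Grassmannian $G(2,5)$, defined by Pfaffians and of degree $5$. Any other spinor is a general section of a globally generated bundle. Its zero scheme is smooth, of degree $c_5(E^*(1))H^5=2$.
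\end{proof}

By \eqref{eq:z} we have $z(E')\ge\tau k(k-4/m)$.

If $\tau=1$, the function $[(m-2,1),(m-1,1)]$ gives $2k-1-4k/m\le1/(m-2)$. This forces $k=1$ and $m=5$.

If $k\ge2$ and $\tau\ge2$, or if $k=1$ and $\tau\ge4$, Corollary~\ref{cor:tent} applies with $t=2\sigma/m$. It gives $\sigma(k-1/\tau)\le1$, which forces $k=\sigma=1$.

So $k=1$, and the following cases remain.

\smallskip
\emph{The case $\tau=3$.} The function $[(m-2,0)]$ gives $z(E')\le\frac12<3(1-4/m)$.

\smallskip
\emph{The case $\tau=2$.} At a vertex $(m-2,1)$, the sheaf $G$ would be a subbundle with $G_{|C}=F$. Then $\deg F=d<2(m-2)d/m$, so there is no such vertex. The function $h=0$ now gives $z(E')\le0$, a contradiction.

\smallskip
\emph{The case $\sigma=1$.} A vertex $(1,0)$ gives a vector of $K^{2m}$ whose section of $E$ has $\deg F\ge2d/m$ zeros on $C$. The vector is then isotropic, and its zero scheme $Z$ is the spinor Grassmannian of rank $m-1$.

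The degrees of $Y$ and $Z$ are the numbers of standard shifted tableaux of shapes $(m-1,\dots,1)$ and $(m-2,\dots,1)$. Choose $j\in\{3,\dots,m\}$ and fill the first row of the larger shape with $\{1,\dots,m\}\setminus\{j\}$. The other rows can then be filled according to any tableau of the smaller shape. Thus $\deg Y\ge(m-2)\deg Z$, and Lemma~\ref{lem:bezout} gives $\deg F\le d/(m-2)<2d/m$. So $(1,0)$ is not a vertex.

For $m\ge6$, the function $[(2,-1)]$ then gives
\[z(E')\le\frac12+\frac{(m-4)^2}{m-2}<\frac{(m-1)(m-4)}m.\]
For $m=5$ we have $c(E')=-2$ and $z(E')\ge\frac45$. By Proposition~\ref{prop:polygon}(2) there is a vertex, and it can only be $(3,-1)$. Then $c(G)=1$ and $E'/G'=(E/G)(-1)$. Lemma~\ref{lem:five}(1) gives $z(E')\le\frac13+\frac16<\frac45$.

\smallskip
\emph{The case $\tau=1$, $m=5$.} Here $c(E')=1$ and $z(E')\ge\frac15$. By Proposition~\ref{prop:polygon}(2) there is a vertex, which is $(3,1)$ or $(4,1)$. In the first case $G'=G$, and $E'/G$ is semi-stable of degree $0$, so $z(E')\le-\frac16$. In the second case $\det G$ gives a section of $E^*(1)$ with $\deg F-d\ge\frac35d$ zeros on $C$. This contradicts Lemmas~\ref{lem:five}(2) and~\ref{lem:bezout}.

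\subsection{The case of the Freudenthal variety (type $E_7$)}
We take $E=\Omega_Y(1)$, of rank $27$ and degree $9$. The trivial bundle of rank $56$ has a filtration with quotients $\Oc(-1)$, $E^*$, $E$, $\Oc(1)$, so $z(E)=-1$.

\subsubsection{Degrees of subsheaves}
By Kostant's theorem \cite{Ko}, the irreducible summands of the $\Omega_Y^p$ are indexed by the $56$ weights $\nu$ of $V_{\omega_7}$. The Bott numbers of the summand of $\nu$ are the heights of the $27$ roots of the form $\nu-\nu'$, with $\nu'$ another weight. The degree $p$ is the number of negative ones.

In the coordinates of $A_7\subset E_7$, the weights are $\pm(e_i+e_j)$ with $1\le i<j\le8$. The vector $\rho$ has coordinates $y_i-\frac{23}4$, where $y=(1,2,3,4,5,6,7,18)$. So the Bott numbers of $e_i+e_j$ are
\[y_i-y_g,\qquad y_j-y_g,\qquad y_i+y_j+y_g+y_l-23\qquad(g,l\notin\{i,j\},\ g<l),\]
and those of $-(e_i+e_j)$ are their opposites. From these lists we obtain $\delta(p):=\beta(\Lambda^pE)$:
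\[
\begin{array}{c|ccccccccc}
p&1\text{--}8&9\text{--}11&12\text{--}14&15,16&17\text{--}19&20,21&22,23&24,25&26\\\hline
\delta(p)&0&1&2&3&4&5&6&7&8
\end{array}
\]
By \eqref{eq:beta}, a subsheaf of $E$ of rank $p$ has degree at most $\delta(p)$. The same lists give two further facts. Lemma~\ref{lem:conormal} applies for $p\le4$. Among the three summands of $\Lambda^9E$, only the one of $-(e_3+e_4)$ has $\beta=1$, and it is $E_{2\omega_4-\omega_7}$.

\subsubsection{The cubic form}
The bundle $E$ carries the $E_6$-invariant cubic form $N:\Sym^3E\to\Oc(1)$. The maximal parabolic subgroups of $E_6$ are the stabilizers of six types of flags in a fibre of $E$. Here are the dimensions of their members, and the weights of the grading element on their successive quotients, up to a scalar.
\[
\begin{array}{c|cccccc}
\text{dim.}&1,17&10,26&2,12,22&5,15,25&3,9,18,24&6,21\\\hline
\text{wt.}&4,1,-2&2,-1,-4&5,2,-1,-4&4,1,-2,-5&2,1,0,-1,-2&1,0,-1
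\end{array}
\]
We say that the member of dimension $s$ of such a flag has \emph{type $U_s$}. Each member determines its flag. If saturated subsheaves $G_s\subset E$ generically form such a flag, the \emph{defects} $\gamma(G_s)=s/3-c(G_s)$ are proportional to the sums of the weights on the $U_s$.

A subspace $W$ is \emph{singular} if $N(W,W,\cdot)=0$. We use the following standard facts, which can be read from the above gradings (see also \cite{As}).
\begin{enumerate}
\item[(a)] Singular subspaces have dimension at most $6$. Those of dimension $2$ and $6$ are the $U_2$ and the $U_6$. Those of dimension $5$ form two disjoint closed families, one of which consists of the hyperplanes of the $U_6$. Each such hyperplane lies in a unique $U_6$. Moreover $E/U_{21}$ is the tensor product of $U_6$ with a line.
\item[(b)] A $U_{10}$ contains no $U_6$. A $U_9$ contains some $U_6$, and every $U_6\subset U_9$ contains $U_3$. (We have $N(U_3,U_9,\cdot)=0$, and $N$ is given on $U_9/U_3=\C^3\otimes\C^2$ by the $2\times2$ minors.)
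\item[(c)] The form $N$ vanishes on $U_{17}$. For $v\notin U_{17}$, the bilinear form $N(\cdot,\cdot,v)$ has rank at least $8$ on $U_{17}$.
\item[(d)] We have $U_{12}=\{v:N(U_2,v,\cdot)=0\}$. Put $W=E/U_{22}$. Up to tensoring with lines, $U_{12}/U_2\simeq\Lambda^2W$ and $U_{22}/U_{12}\simeq U_2^*\otimes W^*$.
\end{enumerate}
We also need the following case of Schur rigidity, due to Robles and The \cite[Theorems 6.1 and 8.1]{RT}.
\begin{enumerate}
\item[(e)] Let $s\in\{9,10,12,15,17\}$. An $s$-dimensional subspace whose determinant lies in the same irreducible summand of $\Lambda^sE$ as $\det U_s$ has type $U_s$.
\end{enumerate}
Up to the outer automorphism of $E_6$, these $U_s$ are the tangent spaces of the rigid Schubert varieties of dimension $s$ and respective degrees $5$, $2$, $12$, $98$, $78$ in \cite[Figure 2]{CR}.

Suppose now that a reduction over $C$ is destabilizing. Its flag contains a destabilizing subbundle $F$ of type $U_\sigma$, with $\sigma\in\{6,9,10,12,15,17\}$. The table of $\delta$ shows that Corollary~\ref{cor:tent} applies with $t=\frac43$. Since $\sigma\tau\ge126$, it gives $\frac83k-\frac8{21}\le4$. So $k=1$, and \eqref{eq:z} and \eqref{eq:vertex} become
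\begin{equation}\label{eq:E7}
z(E')\ge\frac\tau3-1,\qquad y\le\delta(s)-\max(0,s-\sigma)\quad\text{for every vertex }(s,y).
\end{equation}

\begin{lemma}\label{lem:extend}
Let $G\subset E$ be saturated, of rank $s\in\{9,10,12,15,17\}$ and degree $\delta(s)$. If $s\ne9$, assume that $G$ has type $U_s$ at the generic point of $C$. Then $s\in\{9,12,17\}$, and $G$ belongs to a flag of subbundles on $S$ whose first member has degree $0$.
\end{lemma}

\begin{proof}
The section of $\Lambda^sE(-\delta(s))$ defined by $G$ lies in the summand of $\det U_s$. For $s=9$ this summand is $E_{2\omega_4-\omega_7}(-1)$, and the others have no section. For $s\ne9$ the other components of the section vanish on $C$. After division by $f_1$ they are sections of $\Lambda^sE(-\delta(s)-1)$, so they are zero.

By (e), $G=G_s$ is generically a member of a flag. For $s=9,10,12,15,17$ its defect is $2,\frac73,2,2,\frac53$. These defects equal respectively
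\[2\gamma(G_3),\quad5\gamma(G_{26}),\quad3\gamma(G_2),\quad3\gamma(G_{25}),\quad5\gamma(G_1).\]
For $s=10$ and $s=15$, the degree of $G_{26}$ or $G_{25}$ would not be an integer. In the other cases the first member has degree $0$. It is a subbundle by Lemma~\ref{lem:conormal}, and it determines the flag at every point of $S$.
\end{proof}

Tensor products of semi-stable sheaves are semi-stable. Hence, in the spirit of \cite{RR}, we have the following principle:
\begin{equation}\label{eq:tensor}
\parbox{0.85\textwidth}{if $N$ maps $\Sym^3E'$ to $\Oc(e)$, then $N(G_1',G_2',G_3')=0$ for any three Harder--Narasimhan steps whose minimal slopes have sum greater than $e$.}
\end{equation}

\subsubsection{The case $\sigma\ne6$}
The point $(\sigma,\delta(\sigma))$ is not a vertex. Otherwise Lemma~\ref{lem:extend} would make $G$ a subbundle with $G_{|C}=F$, and we would get $\deg F=\delta(\sigma)d<\sigma d/3$. For $\sigma=10$, the point $(9,1)$ is not a vertex either: by the same lemma $F$ would contain a $U_9$, contrary to (b).

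With these exclusions, \eqref{eq:E7} shows that each function below passes through or above all vertices.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c|c}
\sigma&\text{further assumption}&h&\int h'^2&\tau/3-1\\\hline
9&&[(10,0),(12,-1)]&143/30&5\\
10&&[(12,0)]&64/15&14/3\\
12&&[(9,1),(13,1)]&65/18&4\\
15&&[(12,2),(17,2)]&17/6&3\\
17&\text{no vertex }(18,3)&[(15,3),(17,3),(20,2)]&233/105&7/3\\
17&\text{no vertex }(15,3)\text{ or }(16,3)&[(17,3),(18,3)]&353/153&7/3
\end{array}
\]
Each row contradicts Proposition~\ref{prop:polygon}.

It remains to treat $\sigma=17$ with steps $G_1'\subset G_2'$ of degree $3$, where $G_1'$ has rank $15$ or $16$ and $G_2'$ has rank $18$. Their minimal slopes are positive and zero respectively. By (c), $N$ maps $\Sym^3E'$ to $\Oc$. So \eqref{eq:tensor} gives $N(G_1,G_2,G_2)=0$ for the saturations. By \eqref{eq:vertex}, we have $G_1\subset F\subset G_2$ at the generic point of $C$. For $v\in G_2\setminus F$, the form $N(\cdot,\cdot,v)$ then has rank at most $2$ on $F$. This contradicts (c).

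\subsubsection{The case $\sigma=6$}
Here $c(E')=-12$ and $z(E')\ge6$. By \eqref{eq:E7}, the slopes of $E'$ lie in $(-\frac23,0]$. Locally $F$ extends to a singular subbundle of $E$, so $N$ maps $\Sym^3E'$ to $\Oc(-1)$. By \eqref{eq:tensor}, every step of minimal slope at least $-\frac16$ is singular.

Let $G$ be the step of slope $0$, and let $j\ge0$ be its rank. By \eqref{eq:vertex} and the table of $\delta$, we have $j\le6$, the sheaf $G$ is saturated in $E$, and $G_{|C}\subset F$.

\smallskip
\emph{Suppose that $j\ge5$.} By (a), $G$ lies in a saturated subsheaf $G_6$ of type $U_6$. Outside finitely many points, $E/G_{21}\simeq G_6(l)$ for some integer $l$, and $c(G_6)=2-3l$. As $\delta(6)=0$, we get $l\ge1$, and hence $j=5$. Then $E$ has a torsion-free quotient of rank one and degree $c(G_6/G)+l=2-2l\le0$. This contradicts $\delta(26)=8$.

\smallskip
\emph{Suppose that $2\le j\le4$.} By Lemma~\ref{lem:conormal}, $G$ is spanned by $j$ elements of $I$. Two of them span a singular subbundle $G_2\simeq\Oc^{\oplus2}$. It determines subbundles $G_{12}\subset G_{22}$ of degrees $2$ and $6$. Put $W=E/G_{22}$ and $M=G_{12}/G_2$. By (d) and a comparison of degrees,
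\[M\simeq\Lambda^2W(-1),\qquad G_{22}/G_{12}\simeq W^*(1)^{\oplus2}.\]
With $w=z(W)$, this gives $-1=z(E)=(3w-5)+2(w-1)+w$. So $w=1$ and $z(M)=-2$.

Since $F$ is singular and contains $G_{2|C}$, it lies in $G_{12|C}$ by (d). The subbundle $F/G_{2|C}$ of $M_{|C}$ has rank $4$, and its quotient has degree at most $0$. By \eqref{eq:z}, the corresponding modification $M'$ has $z(M')\ge4$. On the other hand, subsheaves of $M$ of rank $s$ have degree at most $\delta(s+2)$. So Proposition~\ref{prop:polygon} applies to $M'$ with $[(4,0)]$, and gives $z(M')\le\frac83$. This is a contradiction.

\smallskip
\emph{Suppose that $j\le1$.} At a vertex $(7,-1)$, the step would have minimal slope at least $-\frac16$. It would be singular of rank $7$, contrary to (a). At a vertex $(9,-2)$, the saturation would have degree $1$ and would contain $F$ along $C$. By Lemma~\ref{lem:extend} and (b), $E'$ would contain a subsheaf of rank $3$ and degree $0$, contrary to $j\le1$.

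With these two points excluded, the function $[(1,0),(6,-1),(12,-4)]$ passes through or above all vertices. It gives
\[z(E')\le\frac15+\frac32+\frac{64}{15}=\frac{179}{30}<6.\]
This last contradiction completes the proof of Theorem~\ref{th:curves}. \qed

\section{A short split resolution with an increase of the Picard group}

\begin{proof}[Proof of Theorem C]
Let $L_1$ and $L_2$ be line bundles of degrees $5$ and $11$ on a curve $\Gamma$ of genus $2$, so that $h^0(L_1)=4$ and $h^0(L_2)=10$. The tautological line bundle embeds the ruled surface $\pi:X=\PP(L_1\oplus L_2)\to\Gamma$ in $\PP^{13}$, with degree $16$.

By \cite[Theorem 6]{Mu}, the map $H^0(A)\otimes H^0(A')\to H^0(A\otimes A')$ is onto for line bundles $A,A'$ of degree at least $5$ on $\Gamma$. Hence $X$ is projectively normal. Its coordinate ring has depth at least $2$, so its minimal free resolution has length at most $12$. This is a short split resolution.

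The bundle $\Omega_{\PP^{13}}(1)_{|X}$ has slope $-\frac{16}{13}$. It contains the pull-back by $\pi$ of the kernel of $H^0(L_2)\otimes\Oc_\Gamma\to L_2$. This subbundle has rank $9$ and degree $-11$, and $-\frac{11}9>-\frac{16}{13}$.
\end{proof}

\end{document}
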